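\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PPP}{\mathcal{P}}
\newcommand{\bigO}{\mathcal{O}}
\renewcommand{\phi}{\varphi}

\title{FO Model Checking on Posets of Bounded Width\\ by Quantifier Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Posets of bounded width were among the first dense structures of unbounded
clique-width on which first-order (FO) model checking was shown to be
fixed-parameter tractable. Gajarsk\'y, Hlin\v{e}n\'y, Lokshtanov,
Obdr\v{z}\'alek, Ordyniak, Ramanujan and Saurabh [FOCS'15] proved that an FO
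sentence $\phi$ can be decided on a colored $n$-element poset of width $w$ in
time $f(w,\phi)\cdot n^2$. Their proof, like the later one through twin-width,
rests on an analysis of local types. We give a proof of less than two pages that
needs only a partition of the poset into chains. It eliminates the quantifiers
of $\phi$ one by one, adapting to posets an argument known from the model theory
of linear orders. If the chains are supplied in sorted order, the algorithm can
be run in linear time.
\end{abstract}

\section{Introduction}

An algorithmic meta-theorem provides one algorithm for all the problems that can
be written down in some logic, on all inputs of some restricted shape. It is
usually phrased in terms of \emph{model checking}: given a structure $S$ and a
sentence $\phi$, decide whether $S\models\phi$. Courcelle's
theorem~\cite{Courcelle} is the best known example. For first-order (FO) logic,
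exhaustive search takes time $n^{\bigO(|\phi|)}$ on $n$-element structures, and
the goal is a \emph{fixed-parameter tractable} (FPT) algorithm, in which the
exponent does not depend on $\phi$. For sparse graphs this goal was reached in a
series of papers leading from bounded degree~\cite{Seese} to nowhere dense
classes~\cite{GKS}.

Partially ordered sets (posets) were an early test case beyond sparsity. Bova,
Ganian and Szeider~\cite{BGS} handled existential sentences on posets of bounded
width, and a faster algorithm for that fragment followed in~\cite{GHOO}.
Gajarsk\'y et al.~\cite{GHLOORS} then settled the question for full FO logic,
with running time $f(w,\phi)\cdot n^2$ on posets of width $w$. They define a
sequence of digraphs on the poset together with a sequence of ever finer types
of elements, and show that the model checking game can be confined to small
balls in these digraphs.

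A second proof came with twin-width. Bonnet, Kim, Thomass\'e and
Watrigant~\cite{BKTW} showed that posets of bounded width have bounded
twin-width, and Balab\'an and Hlin\v{e}n\'y~\cite{BH} constructed suitable
contraction sequences directly, in time $\bigO(wn^2)$. On top of such a sequence
one runs the general model checking algorithm of~\cite{BKTW}, or its
reformulation by local types~\cite{GPPT}. Tractability also follows, with a
larger exponent, from the recent theorem of Dreier, M\"ahlmann and
Toru\'nczyk~\cite{DMT} on monadically dependent classes. All of these proofs
compute bounded-rank information about neighborhoods in some auxiliary
structure, and then have to show that this information suffices.

\paragraph{Our contribution.}
We prove the theorem of~\cite{GHLOORS} in full, including colors and the
quadratic running time (Theorem~\ref{thm:main}), without types, games, locality
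or contraction sequences. The only outside result used is the computation of a
chain partition, which is also the starting point of \cite{GHLOORS} and
\cite{BH}. The locality statement of~\cite{GHLOORS}, which is their tool for
obtaining the algorithm, is neither used nor reproved.

Call a binary relation \emph{monotone} if it stays true when its first argument
decreases or its second argument increases. The order $\le$ is monotone, and the
negation of a monotone relation is monotone once its arguments are swapped. If a
variable $y$ ranges over a chain, then a monotone relation between $y$ and
another variable is just a lower or an upper bound on $y$. Such bounds can be
met simultaneously if and only if each lower bound is compatible with each upper
bound. The compatibility of two bounds is again a monotone relation, and its
table takes quadratic time to compute. So every quantifier can be traded for a
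bounded number of new tables, and this is the whole algorithm.

The idea behind this step is not ours. Pairing lower with upper bounds is the
principle of Fourier--Motzkin elimination. The closest earlier result is due to
Simon~\cite[Proposition~4.1]{Simon}, from whom we take the notion of a monotone
relation and the way it is used: a colored \emph{linear} order with monotone
relations eliminates quantifiers once all definable unary sets and definable
monotone relations are named. Simon transfers the resulting dp-minimality to
posets of finite width by an interpretation of Schmerl~\cite{Schmerl}; no
algorithm is considered there. Fortin~\cite{Fortin} effectively translates FO
into its three-variable fragment over linear orders with interval-preserving
relations, by way of a star-free dynamic logic. After concatenating the chains
of a poset, her translation would yield a cubic algorithm. Eliminating
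quantifiers at the price of precomputed tables is, in turn, familiar from sparse
structures~\cite{DG,DKT}.

What we add is the observation that the elimination works in the poset itself,
with a single kind of atom and no translation to a linear order, and that each
new relation is cheap to compute. To our knowledge, this route to the theorem
has not been pointed out before. It also gives a linear-time algorithm when
sorted chains are part of the input (Theorem~\ref{thm:linear}). As a
consequence, the application to interval graphs in~\cite{GHLOORS} now runs in
time $\bigO(n\log n)$ for fixed parameters.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:monotone} contains
two short lemmas on monotone relations, from which Section~\ref{sec:algorithm}
derives the algorithm. The proof of the main theorem is complete with
Theorem~\ref{thm:main}. Interval graphs are treated in
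Section~\ref{sec:interval}, and Section~\ref{sec:concl} has closing remarks.

\section{Preliminaries}\label{sec:prelim}

\subsection{Posets}

Throughout, $\PPP=(P,\le)$ is a poset with $n\ge1$ elements, colored by a map
$\lambda:P\to\Lambda$ into a finite set. A \emph{chain} is a possibly empty set
of pairwise comparable elements. The \emph{width} of $\PPP$ is the largest size
of a set of pairwise incomparable elements. We use the following algorithmic
form of Dilworth's theorem.

\begin{proposition}[Felsner, Raghavan and Spinrad~\cite{FRS}]\label{pro:chains}
Given an $n$-element poset, its width $w$ and a partition of it into $w$ chains
can be computed in time $\bigO(wn^2)$.
\end{proposition}

\subsection{Parameterized Complexity}

An algorithm is FPT if it runs in time $f(k)\cdot N^{\bigO(1)}$ on inputs of
size $N$ with parameter $k$, for a computable function $f$. Running times refer
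to the usual random access machine. Except in Theorem~\ref{thm:linear} and
Section~\ref{sec:interval}, binary relations on $P$ are stored as Boolean
$n\times n$ matrices.

\subsection{First-order Logic}

FO formulas are built from the atoms $x\le y$, $x=y$ and $c(x)$, the last
meaning that $x$ has color $c$, by means of $\neg$, $\wedge$, $\vee$ and
$\exists$. We read $\forall$ as $\neg\exists\neg$. Two formulas are
\emph{equivalent} if they have the same truth value in the given poset $\PPP$
under every assignment of elements to all variables. In particular, equivalent
formulas need not have the same free variables. We study the following problem.

\medskip\noindent
\fbox{\begin{minipage}{0.96\textwidth}
{\sc Poset FO Model Checking}\hfill{\bf Parameter:} $|\phi|$ and the width of $\PPP$\\
{\bf Input:} A colored poset $\PPP$ and an FO sentence $\phi$.\\
{\bf Question:} Does $\PPP\models\phi$ hold?
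\end{minipage}}

\section{Poset Structure and Monotone Relations}\label{sec:monotone}

\begin{definition}\label{def:monotone}
A relation $R\subseteq P\times P$ is \emph{monotone} if
\[
p'\le p,\quad R(p,q),\quad q\le q' \qquad\text{together imply}\qquad R(p',q').
\]
For monotone relations $R,S$, a set $X\subseteq P$ and a chain $U$, let
\begin{align*}
I_X&:=\{(p,q): p<q \text{ or } p=q\in X\},\\
R^*&:=\{(p,q): R(q,p)\text{ fails}\},\\
R\circ_U S&:=\{(p,q): R(p,u)\text{ and }S(u,q)\text{ for some }u\in U\}.
\end{align*}
We write $m_{R,U}(p)$ for the least $u\in U$ with $R(p,u)$, and leave it
undefined if there is no such $u$.
\end{definition}

Clearly $\le$ and the full relation $\top:=P\times P$ are monotone. The three
constructions above will take care of colors, negation and quantification,
respectively. Note that
\begin{equation}\label{eq:compose}
(R\circ_U S)(p,q)\iff m_{R,U}(p)\text{ is defined and }S\big(m_{R,U}(p),q\big).
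\end{equation}
Indeed, if $u$ witnesses the left side, then $m_{R,U}(p)\le u$, and the right
side follows from $S(u,q)$ by monotonicity. Conversely, if the right side holds,
then $m_{R,U}(p)$ is a witness for the left side.

\begin{lemma}\label{lem:closure}
The relations $I_X$, $R^*$ and $R\circ_U S$ are monotone, and each can be
computed in time $\bigO(n^2)$.
\end{lemma}

\begin{proof}
Let $p'\le p$ and $q\le q'$. If $I_X(p,q)$, then $p'\le p\le q\le q'$, so either
$p'<q'$ or all four elements coincide; in both cases $I_X(p',q')$. Since
$R(q',p')$ implies $R(q,p)$, we get that $R^*(p,q)$ implies $R^*(p',q')$. A
witness $u$ for $(R\circ_U S)(p,q)$ is also a witness for
$(R\circ_U S)(p',q')$.

The matrices of $I_X$ and $R^*$ are filled in from their definitions. For
$R\circ_U S$, find each $m_{R,U}(p)$ by one pass through $U$ and
apply~\eqref{eq:compose}.
\end{proof}

The next lemma says that lower and upper bounds on a chain can be checked in
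pairs.

\begin{lemma}\label{lem:pairs}
Let $U$ be a chain, let $R_1,\dots,R_k,S_1,\dots,S_\ell$ be monotone relations
with $k,\ell\ge1$, and let $p_1,\dots,p_k,q_1,\dots,q_\ell\in P$. Then
\[
\exists u\in U\ \Big(\bigwedge_{i}R_i(p_i,u)\wedge\bigwedge_{j}S_j(u,q_j)\Big)
\iff \bigwedge_{i,j}\,(R_i\circ_U S_j)(p_i,q_j).
\]
\end{lemma}

\begin{proof}
An element $u$ as on the left witnesses every conjunct on the right. Conversely,
assume the right side. By~\eqref{eq:compose}, every $u_i:=m_{R_i,U}(p_i)$ is
defined, and $S_j(u_i,q_j)$ holds for all $i,j$. As $U$ is a chain, there is a
largest element $u$ among $u_1,\dots,u_k$. Then $R_i(p_i,u)$ holds for all $i$
because $u_i\le u$, and $S_j(u,q_j)$ holds for all $j$ because $u$ is one of
the~$u_i$.
\end{proof}

\section{The Model Checking Algorithm}\label{sec:algorithm}

Fix a partition of $\PPP$ into chains $C_1,\dots,C_w$. The algorithm rewrites
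its input into a formula of the following kind.

\begin{definition}
A \emph{monotone formula} is built by $\wedge$ and $\vee$ from atoms $R(x,y)$,
where $R$ is a monotone relation on $P$, stored with the formula, and $x,y$ are
variables, not necessarily distinct. Its \emph{size} is the number of
occurrences of atoms in it.
\end{definition}

\begin{lemma}\label{lem:eliminate}
Given a monotone formula $\theta$ of size $s$ and a variable $y$, one can
compute a monotone formula equivalent to $\exists y\,\theta$, of size at most
$s':=w\,2^s(s+2)^2$, in time $\bigO(s'n^2)$.
\end{lemma}

\begin{proof}
By distributivity, $\theta$ is a disjunction of at most $2^s$ conjunctions of at
most $s$ atoms each. Since $\exists$ commutes with $\vee$, it is enough to treat
one such conjunction $\gamma$. Add to $\gamma$ the true atoms $\top(z,y)$ and
$\top(y,z)$, for any variable $z$ other than $y$. Grouping the atoms by where
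$y$ occurs in them, we can write $\gamma$ as
\[
\gamma_0\ \wedge\ \bigwedge_{h}T_h(y,y)\ \wedge\
\bigwedge_{i=1}^{k}R_i(x_i,y)\ \wedge\ \bigwedge_{j=1}^{\ell}S_j(y,z_j).
\]
Here $\gamma_0$ does not contain $y$, the variables $x_i$ and $z_j$ differ from
$y$, and the first two groups may be empty. The added atoms ensure $k,\ell\ge1$.

The elements $u$ that satisfy $T_h(u,u)$ for all $h$ are partitioned into the
chains
\[
U_t:=\{u\in C_t: T_h(u,u)\text{ for all }h\},\qquad t=1,\dots,w.
\]
Applying Lemma~\ref{lem:pairs} to each of them, we see that $\exists y\,\gamma$
is equivalent to
\[
\bigvee_{t=1}^{w}\Big(\gamma_0\wedge
\bigwedge_{i,j}\,(R_i\circ_{U_t}S_j)(x_i,z_j)\Big).
\]
As $\gamma$ has at most $s+2$ atoms, this formula has at most $w(s+2)^2$. The
chains $U_t$ are found in time $\bigO(sn)$. By Lemma~\ref{lem:closure}, each new
relation is monotone and is computed in time $\bigO(n^2)$.
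\end{proof}

The main result now follows by induction on the formula.

\begin{theorem}[Gajarsk\'y et al.~\cite{GHLOORS}]\label{thm:main}
There are a computable function $f$ and an algorithm that, given a colored
$n$-element poset $\PPP$ of width $w$ and an FO sentence $\phi$, decides whether
$\PPP\models\phi$ in time $f(w,\phi)\cdot n^2$.
\end{theorem}

\begin{proof}
Obtain $C_1,\dots,C_w$ from Proposition~\ref{pro:chains}. Working from the atoms
upwards, replace every subformula of $\phi$ by an equivalent monotone formula,
as follows.
\begin{enumerate}
\item The atom $x\le y$ is already monotone. Replace $x=y$ by
$x\le y\wedge y\le x$, and $c(x)$ by $I_X(x,x)$, where $X$ is the set of
elements of color $c$.
\item A conjunction or disjunction of monotone formulas is monotone.
\item To negate a monotone formula, exchange $\wedge$ with $\vee$ and replace
each atom $R(x,y)$ by $R^*(y,x)$, which is equivalent to $\neg R(x,y)$.
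\item For an existential quantifier, use Lemma~\ref{lem:eliminate}.
\end{enumerate}
We end with a monotone formula equivalent to the sentence $\phi$. Evaluating it
under any one assignment, by looking up its atoms, decides whether
$\PPP\models\phi$.

The size is at most $2$ after Step~1, is additive in Step~2, is unchanged in
Step~3, and goes from $s$ to at most $w\,2^s(s+2)^2$ in Step~4. Hence all sizes,
and the bounds $s'$ of Lemma~\ref{lem:eliminate}, are at most some computable
$g(w,\phi)$. By Lemmas~\ref{lem:closure} and~\ref{lem:eliminate}, each of the
$\bigO(|\phi|)$ steps takes time $\bigO(g(w,\phi)\cdot n^2)$.
\end{proof}

Once the chains are known, the quadratic cost comes only from writing down the
matrices, and this can be avoided.

\begin{theorem}\label{thm:linear}
Let a colored $n$-element poset $\PPP$ be given with a partition into $w$
chains, each listed in increasing order. Let $\phi$ be an FO sentence that may
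also use further monotone relations on $P$. If $\le$, the colors and these
relations can be tested in constant time, then $\PPP\models\phi$ can be decided
in time $f(w,\phi)\cdot n$ for a computable function $f$.
\end{theorem}

\begin{proof}
Run the same algorithm, keeping the additional atoms as they are in Step~1, but
represent each relation by a procedure that tests a given pair. Tests of $\top$
and $I_X$ take constant time. A test of $R^*$ is one test of $R$. For
$R\circ_U S$ we store the array $m_{R,U}$, so that by~\eqref{eq:compose} a test
is one lookup and at most one test of $S$. The number of relations created is
bounded by a computable function of $w$ and $\phi$, and hence so is the cost of
any test.

Each chain $U$ is obtained in increasing order by filtering one of the given
chains. It remains to compute $m_{R,U}$. If $p\le p'$ and $R(p,u)$ fails, then
$R(p',u)$ fails as well. So we let $p$ move up a chain $C_t$ while a pointer $u$
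moves up $U$: for each $p$, we advance $u$ until $R(p,u)$ holds or $U$ is
exhausted. The pointer never has to move back, so $|C_t|+|U|$ tests suffice for
$C_t$, and $(w+1)n$ tests suffice for the whole array.
\end{proof}

\section{Application to Interval Graphs}\label{sec:interval}

The \emph{interval graph} of a finite family of closed real intervals has the
members of the family as vertices, two of them being adjacent if they intersect.
The family is \emph{proper} if no member strictly contains another, and
\emph{$k$-fold proper} if it can be split into $k$ proper families. It was shown
in~\cite{GHLOORS} that FO model checking is FPT on graphs given by $k$-fold
proper families. Theorem~\ref{thm:linear} gives this with a sharper bound. We
count a comparison of two endpoints as one step.

\begin{theorem}\label{thm:interval}
Given a $k$-fold proper family of $n$ intervals with interval graph $G$, and a
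graph FO sentence $\phi$, one can decide whether $G\models\phi$ in time
$\bigO(n\log n)+f(k,\phi)\cdot n$ for a computable function $f$.
\end{theorem}

\begin{proof}
Sort the intervals by left ends, breaking ties by right ends. In this order,
append each interval $[a,b]$ to the first of the lists $C_1,C_2,\dots$ that is
empty or whose last member has right end at most $b$. Both ends are then
non-decreasing along every list. An interval appended to $C_t$, $t>1$, is
strictly contained in the current last member of $C_{t-1}$. So if $C_t$ is used,
there are $t$ strictly nested intervals, and $t\le k$. In particular, the lists
are built in time $\bigO(kn)$ after sorting.

Let $\PPP$ be the poset in which each list is a chain and members of different
lists are incomparable. Let $B(J,J')$ mean that the right end of $J$ is smaller
than the left end of $J'$. This relation is monotone on $\PPP$, and adjacency in
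$G$ is expressed by $\neg(x=y)\wedge\neg B(x,y)\wedge\neg B(y,x)$. Substitute
this formula for the edge relation in $\phi$ and apply Theorem~\ref{thm:linear}.
\end{proof}

Intervals of equal length form a proper family, so we recover the following
result together with its $\bigO(n\log n)$ running time.

\begin{corollary}[Ganian et al.~\cite{GHKOST}]
For a fixed finite set $L$ of reals and a fixed FO sentence $\phi$, one can
decide $\phi$ in time $\bigO(n\log n)$ on the interval graph of $n$ given
intervals with lengths in $L$.
\end{corollary}

\section{Conclusions}\label{sec:concl}

Bounded width enters the proof in one place only: it lets a quantifier be split
into boundedly many quantifiers over chains. Everything else follows from the
fact that finitely many lower bounds on a chain can be replaced by the largest
one. Each elimination costs an exponential in the size of the formula, so our
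function $f$ is not elementary. By Frick and Grohe~\cite{FG}, this cannot be
avoided even on colored chains, unless $\mathrm{FPT}=\mathrm{AW}[*]$. It would
be interesting to know for which other dense classes a family of binary
relations is closed under quantifier elimination in an equally direct way.

\begin{small}
\begin{thebibliography}{99}

\bibitem{BH}
J.~Balab\'an and P.~Hlin\v{e}n\'y.
Twin-width is linear in the poset width.
In \emph{IPEC 2021}. arXiv:2106.15337.

\bibitem{BKTW}
\'E.~Bonnet, E.~J. Kim, S.~Thomass\'e, and R.~Watrigant.
Twin-width I: tractable FO model checking.
\emph{J. ACM}, 69(1), 2022. arXiv:2004.14789.

\bibitem{BGS}
S.~Bova, R.~Ganian, and S.~Szeider.
Model checking existential logic on partially ordered sets.
In \emph{CSL-LICS 2014}. arXiv:1405.2891.

\bibitem{Courcelle}
B.~Courcelle.
The monadic second-order logic of graphs I: Recognizable sets of finite graphs.
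\emph{Inform. and Comput.}, 85(1):12--75, 1990.

\bibitem{DMT}
J.~Dreier, N.~M\"ahlmann, and S.~Toru\'nczyk.
First-order model checking on monadically dependent graph classes.
arXiv:2611.08143, 2026.

\bibitem{DG}
A.~Durand and E.~Grandjean.
First-order queries on structures of bounded degree are computable with constant
delay. \emph{ACM Trans. Comput. Log.}, 8(4), 2007.

\bibitem{DKT}
Z.~Dvo\v{r}\'ak, D.~Kr\'al', and R.~Thomas.
Testing first-order properties for subclasses of sparse graphs.
\emph{J. ACM}, 60(5), 2013.

\bibitem{FRS}
S.~Felsner, V.~Raghavan, and J.~Spinrad.
Recognition algorithms for orders of small width and graphs of small Dilworth
number. \emph{Order}, 20(4):351--364, 2003.

\bibitem{Fortin}
M.~Fortin.
$\mathrm{FO}=\mathrm{FO}^3$ for linear orders with monotone binary relations.
In \emph{ICALP 2019}. arXiv:1904.00189.

\bibitem{FG}
M.~Frick and M.~Grohe.
The complexity of first-order and monadic second-order logic revisited.
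\emph{Ann. Pure Appl. Logic}, 130:3--31, 2004.

\bibitem{GHLOORS}
J.~Gajarsk\'y, P.~Hlin\v{e}n\'y, D.~Lokshtanov, J.~Obdr\v{z}\'alek, S.~Ordyniak,
M.~S. Ramanujan, and S.~Saurabh.
FO model checking on posets of bounded width.
In \emph{FOCS 2015}, pages 963--974. arXiv:1504.04115.

\bibitem{GHOO}
J.~Gajarsk\'y, P.~Hlin\v{e}n\'y, J.~Obdr\v{z}\'alek, and S.~Ordyniak.
Faster existential FO model checking on posets.
\emph{Log. Methods Comput. Sci.}, 11(4:8), 2015.

\bibitem{GPPT}
J.~Gajarsk\'y, Mi.~Pilipczuk, W.~Przybyszewski, and S.~Toru\'nczyk.
Twin-width and types. In \emph{ICALP 2022}.

\bibitem{GHKOST}
R.~Ganian, P.~Hlin\v{e}n\'y, D.~Kr\'al', J.~Obdr\v{z}\'alek, J.~Schwartz, and
J.~Teska.
FO model checking of interval graphs.
In \emph{ICALP 2013, Part II}, LNCS 7966, pages 250--262.

\bibitem{GKS}
M.~Grohe, S.~Kreutzer, and S.~Siebertz.
Deciding first-order properties of nowhere dense graphs.
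\emph{J. ACM}, 64(3), 2017.

\bibitem{Schmerl}
J.~H. Schmerl.
Partially ordered sets and the independence property.
\emph{J. Symbolic Logic}, 54(2), 1989.

\bibitem{Seese}
D.~Seese.
Linear time computable problems and first-order descriptions.
\emph{Math. Structures Comput. Sci.}, 6(6):505--526, 1996.

\bibitem{Simon}
P.~Simon.
On dp-minimal ordered structures.
\emph{J. Symbolic Logic}, 76(2), 2011. arXiv:0909.4242.

\end{thebibliography}
\end{small}

\end{document}
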